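\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\BB{{\mathcal B}}
\def\KK{{\mathcal K}}
\def\OO{{\mathcal O}}
\def\SU{{\mathcal S}_U}
\def\Mbar{\overline{\mathcal M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\begin{document}
\title[The superstring Ansatz in every weight]{Binary forms and the superstring Ansatz in every weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poor and Yuen solved the hyperelliptic version of the Ansatz of D'Hoker and Phong in weight eight. We solve it in every even weight. A genus one form for the theta group begins a factorizing family of binary invariants of trace zero if and only if it is a cusp form of trace zero. The family is unique in weight eight and depends on infinitely many parameters in each higher weight. We also settle the existence problem on the whole moduli space of even spin curves. There the genus one form must in addition be divisible by $\eta^{24}$, and this suffices.
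\end{abstract}
\maketitle

\section{Introduction}

Poor and Yuen \cite{PY} translated the superstring Ansatz into the language of binary invariants and proved that it has exactly one solution in weight eight. We determine, in every even weight, which genus one forms begin a solution, and we show that eight is the only weight in which the solution is unique. We then drop the restriction to hyperelliptic curves and answer the same existence question for all curves.

Let $k=2j$ be a positive even integer and let $\lambda$ be the Hodge line bundle. A \emph{Teichm\"uller form} of weight $k$ is a section $\Xi[e]$ of $\lambda^k$ on the moduli space of curves with an even theta characteristic $e$, holomorphic on the normalization of $\Mbar_g$ in that space. In genus one these forms make up the space $[\Gamma_1(1,2),k]$ of modular forms for the theta group. The Ansatz of D'Hoker and Phong \cite{DHP}, as modified in \cite{CDvG}, asks for a form $\Xi_g$ in each genus, with $\Xi_1$ prescribed, such that: $i)$~on reducible curves $\Xi_{g_1+g_2}[e_1\oplus e_2]=\Xi_{g_1}[e_1]\,\Xi_{g_2}[e_2]$ for even $e_1,e_2$; and $ii)$~the trace $\sum_e\Xi_g[e]$ is zero.

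The physical case is $k=8$ and $\Xi_1=\theta^4\eta^{12}$, where $ii)$ expresses the vanishing of the cosmological constant. Solutions for $g\le5$ were found in \cite{CDvG,Gr,GSM,OPSY}, and it was shown in \cite{DSS} that the known forms give none in genus six. Lattices and holomorphic vertex operator algebras \cite{CC} provide factorizing families in all genera and in many weights, but these do not satisfy $ii)$. The theorem of \cite{PY} achieves both conditions in all genera by passing to hyperelliptic curves. We recall its setting.

Let $S_w(r)$ be the space of $F\in\C[a_1,\dots,a_r]$ with
$$F(\gamma a_1,\dots,\gamma a_r)\prod_i(Ca_i+D)^w=F(a_1,\dots,a_r)$$
for all $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\SL_2$. A nonzero $F$ has degree $w$ in each variable and is determined by the coefficient $F^*$ of $a_r^w$. Put $B=\{1,\dots,2g+2\}$. The theta group $\SU$ is the stabilizer of the partition of $B$ into odd and even numbers. For $I\subset B$ with $2\le|I|\le2g$, let $o_I(F)$ be the order of $F$ along the subspace where the $a_i$, $i\in I$, coincide. For $F\in S_{gj}(2g+2)$ set
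$$v_I(F)=o_I(F)-j\lfloor(|I|-1)^2/4\rfloor .$$
Let $\BB_g^k$ be the space of $\SU$-invariant $F\in S_{gj}(2g+2)$ with $v_I(F)\ge0$ whenever $|I|$ is odd. This is Tsuyumine's valuation condition \cite{Ts}. It is written out in \cite{PY} only for initial segments $I$. We impose it for all odd $|I|$, as holomorphy at the boundary requires; see the end of Section~2. The trace is $\tr F=\sum_{\sigma\in S_{2g+2}/\SU}\sigma(F)$. For $g=g_1+g_2$ the Witt map is defined by letting $(*\otimes*)W_{g_1,g_2}F$ be
$$\Coeff\bigl(t^{j(2g_1g_2+g)},F(a_1,\dots,a_{2g_1+1},\alpha_1+t,\dots,\alpha_{2g_2+1}+t)\bigr).$$

\smallskip
\noindent{\bf Hyperelliptic Ansatz in weight $k$.} Given $f\in\BB_1^k$, find $F_g\in\BB_g^k$ for all $g\ge1$, with $F_1=f$, such that
\begin{itemize}
\item[i)] $W_{g_1,g_2}F_{g_1+g_2}=(-1)^{jg_2}F_{g_1}\otimes F_{g_2}$ for all $g_1,g_2\ge1$;
\item[ii)] $\tr F_g=0$ for all $g$.
\end{itemize}
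The sign is $1$ when $4\mid k$. For other $k$ it makes $i)$ symmetric in the two components, see Lemma~\ref{translate}.

The main theorem of \cite{PY} gives an explicit solution $H_g$ for $k=8$ and the form $f=H_1$ corresponding to $\theta^4\eta^{12}$, and proves it unique. A form in $\BB_1^k$ is a cusp form if it vanishes whenever two variables agree.

\begin{thm}[Main Theorem]\label{main}
Let $k$ be even and let $0\ne f\in\BB_1^k$.
\begin{itemize}
\item[(a)] The hyperelliptic Ansatz has a solution if and only if $f$ is a cusp form with $\tr f=0$. Such forms make up a space of dimension $\lfloor(k-2)/6\rfloor$, so solutions exist exactly in the weights $k\ge8$.
\item[(b)] Condition $i)$ alone has a solution if and only if $f$ vanishes at $a_1=a_3$ or is symmetric in all four variables.
\item[(c)] The solution in {\rm(a)} is unique if $k=8$. If $k\ge10$, the solutions with a given first term depend on infinitely many parameters.
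\end{itemize}
\end{thm}

\begin{thm}\label{allcurves}
Let $k$ be even and let $0\ne f\in[\Gamma_1(1,2),k]$. There are Teichm\"uller forms $\Xi_g$ of weight $k$, for all $g$, that satisfy $i)$, $ii)$ and $\Xi_1=f$ if and only if $\tr f=0$ and $f/\eta^{24}$ is holomorphic at the cusps. Such $f$ exist exactly in the weights $k\ge14$.
\end{thm}

Our solutions are not given by closed formulas. We prescribe each form to first order along the boundary, check that the prescriptions agree, and extend by a vanishing theorem. The prescriptions are modeled on factorization in conformal field theory \cite{FS}. Factorization was used to fix level one forms of low genus in \cite{GY}, and to obtain two point functions from the Ansatz in \cite{MV}. Roitman \cite{Ro} builds rational correlation functions inductively from their singular parts, and Section~2 is in that spirit.

\section{The Theorem}

We use the following notation.
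\begin{itemize}
\item $I'=B\setminus I$, $U=\{1,3,\dots,2g+1\}$ and $\Delta_T=\prod_{i>l\in T}(a_i-a_l)$. For $|T|=g+1$ we put $\vartheta_T=\Delta_T\Delta_{T'}$, and $\vartheta=\vartheta_U$.
\item The \emph{charge} of $i\in B$ is $\epsilon_i=(-1)^{i+1}$, and $\epsilon_I=\sum_{i\in I}\epsilon_i$. We call $I$ \emph{balanced} if $|\epsilon_I|\le1$. We also write $x_i=a_{2i-1}$, $y_i=a_{2i}$.
\item We call $I$ odd or even according to the parity of $|I|$. We put $m_I=1$ for odd $I$ and $m_I=2$ for even $I$.
\item $X=\overline M_{0,2g+2}$, with boundary divisors $D_I=D_{I'}$ and local equations $t_I$. Counting each divisor once,
$$E=\sum m_ID_I,\qquad \Theta=\sum\lfloor\epsilon_I^2/4\rfloor D_I .$$
\end{itemize}

Under the substitution $a_i=u+t\alpha_i$, $i\in I$, the parameter $t$ is a local equation of $D_I$. Counting factors gives
\begin{equation}\label{orders}
\begin{aligned}
v_I(\vartheta_T)&=\lfloor(|I\cap T|-|I\cap T'|)^2/4\rfloor,\\
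v_I(F)&=\ord_{D_I}(F/\vartheta^j)+j\lfloor\epsilon_I^2/4\rfloor .
\end{aligned}
\end{equation}
Thus $F\mapsto F/\vartheta^j$ identifies the $F\in S_{gj}(2g+2)$ having all $v_I(F)\ge0$ with $H^0(X,j\Theta)$, and $v_I(F)$ is the order of the section along $D_I$.

\begin{lm}\label{vanishing}
If $g\ge2$ and $j\ge4$, the restriction $H^0(X,j\Theta)\to H^0(E,j\Theta)$ is onto.
\end{lm}

\begin{proof}
Given a point of $X$, draw its dual tree in the plane and let $T$ consist of every second leaf in the cyclic order. Each edge cuts off an interval of leaves, so $\vartheta_T$ does not vanish at the point, by \eqref{orders}. Hence $\Theta$ is base point free. For $A\subset B\setminus\{1,2,3,4\}$ with $|A|=g-1$ we have
$$\frac{\vartheta_{A\cup\{1,3\}}\vartheta_{A\cup\{2,4\}}}{\vartheta_{A\cup\{1,4\}}\vartheta_{A\cup\{2,3\}}}
=\pm\left(\frac{(a_1-a_3)(a_2-a_4)}{(a_1-a_4)(a_2-a_3)}\right)^2,$$
and likewise for any four indices. Hence $\Theta$ is big.

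The form $\prod_{i<l}(a_i-a_l)^{2\epsilon_i\epsilon_l}\,da_1\cdots da_{2g+2}$ is $\SL_2$-invariant, so it gives a rational form of top degree on $X$. Its order along $D_I$ is $(\epsilon_I^2-|I|)+(|I|-2)$. Therefore $K_X\sim4\Theta-E$, and we need $H^1(X,K_X+(j-4)\Theta)=0$. For $j>4$ this is the Kawamata--Viehweg theorem: on a smooth projective variety, $K+L$ has no higher cohomology if $L$ is nef and big \cite[Theorem 4.3.1]{La}. For $j=4$ the group is dual to $H^{2g-2}(X,\OO)$, which is zero because $X$ is rational.
\end{proof}

\begin{lm}\label{node}
Let $I$ be even with $|I'|\ge4$. Let $\xi\ne0$ be a regular function on $M_{0,2g+2}$ with no pole along any $D_{I\cup\{l\}}$, $l\in I'$. Let $z$ be the number of $l\in I'$ for which $\xi\in(t_I^2,t_{I\cup\{l\}})$ at the general point of $D_I\cap D_{I\cup\{l\}}$. Then $p=\ord_{D_I}\xi$ is nonnegative. If $z\ge1$ then $p\ge1$, and if $z=|I'|$ then $p\ge2$.
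\end{lm}

\begin{proof}
Start at a general point of $D_I$ and move the node along the component carrying $I'$. This traces a rational curve $\Gamma\subset D_I$ with $D_I\cdot\Gamma=2-|I'|$. The other boundary divisors meeting $\Gamma$ are the $D_{I\cup\{l\}}$. The leading coefficient of $\xi$ is therefore a nonzero regular section of $\OO(-pD_I)|_\Gamma$, which has degree $p(|I'|-2)$. So $p\ge0$. If $p\le1$ the section has at least $z$ zeros, so $z\le p(|I'|-2)$.
\end{proof}

\begin{cor}\label{even}
If $F\in\BB_g^k$, then $v_I(F)\ge0$ for all $I$. If moreover $g\ge2$ and $v_I(F)\ge1$ for all odd $I$, then $v_I(F)\ge m_I$ for all $I$.
\end{cor}

\begin{proof}
For $g=1$ there is nothing to prove. For $g\ge2$ and even $I$ we may assume $|I'|\ge4$. Choose $T$ containing half of $I$ and apply Lemma~\ref{node} to $F/\vartheta_T^j$.
\end{proof}

\begin{lm}\label{glue}
Let $\sum D_i$ be a simple normal crossing divisor on a complex manifold, with local equations $t_i$. Suppose that a section of a fixed line bundle is given on each $m_iD_i$, away from the other components. Suppose that at general points of each $D_i\cap D_l$ the two sections are regular and agree modulo $(t_i^{m_i},t_l^{m_l})$. Then they come from one section on $\sum m_iD_i$.
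\end{lm}

\begin{proof}
Each section extends to all of $m_iD_i$ by Hartogs' theorem. Locally it prescribes the Taylor coefficients in which the exponent of $t_i$ is less than $m_i$. A coefficient that is prescribed twice receives the same value both times.
\end{proof}

We now describe the boundary values. A \emph{configuration} $A$ is a finite subset of $\PP^1$ with charges $\pm1$ of sum zero. A \emph{matching} pairs each positive point with a negative one. If $|A|=2h+2$ and $F_h\in\BB_h^k$ is given, list the matched pairs as $(x_1,y_1),(x_2,y_2),\dots$ and let $\phi(A)$ be the value of $F_h/\vartheta^j$. Put $\phi(A)=1$ if $|A|=2$. This value is unchanged by M\"obius maps, by reordering the pairs and by reversing all charges. Changing the matching by a permutation $\pi$ multiplies it by $\sgn(\pi)^j$. For disjoint configurations put
$$\chi(A,A')=\prod_{i\in A,\ l\in A'}(a_i-a_l)^{\epsilon_i\epsilon_l}.$$
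This is symmetric and M\"obius invariant. In genus one, $\phi$ is a function of the cross ratio $\chi(\{x_1,y_1\},\{x_2,y_2\})$ and is regular at $\chi=1$. Let $\ell(\chi)=c_0+c_1(\chi-1)$ be its linear Taylor polynomial there.

For $|\epsilon_I|=1$, a general point of $D_I$ gives two configurations $B/I$ and $B/I'$. In $B/I$ the set $I$ is replaced by the node, with charge $\epsilon_I$. A matching of $B$ is \emph{adapted} to a balanced set $I$ if exactly $|\epsilon_I|$ pairs join $I$ to $I'$. Using an adapted matching and the matchings it induces, define
$$\Lambda_I=\begin{cases}
\phi(I)\,\phi(I')\,\ell(\chi(I,I'))&\text{if }\epsilon_I=0,\\
\phi(B/I)\,\phi(B/I')&\text{if }|\epsilon_I|=1,\\
0&\text{if }|\epsilon_I|\ge2.
\end{cases}$$
We regard $\Lambda_I$ as a rational section of $\OO(j\Theta)$ on $m_ID_I$, and we pass to any other matching by the sign rule for $\phi$. This is consistent. Indeed, for $\epsilon_I\ge0$, two adapted matchings differ by a permutation of the positive points of $I$ and a permutation of the negative points of $I'$, and the two factors $\phi$ pick up the two signs. The collection $(\Lambda_I)$ involves only $F_1,\dots,F_{g-1}$, and it transforms under $\SU$ as $\vartheta^{-j}$ does.

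\begin{lm}\label{translate}
A form $F_g\in\BB_g^k$ satisfies $i)$ if and only if $F_g/\vartheta^j$ restricts to $\Lambda_I$ on $D_I$ for all odd balanced $I$.
\end{lm}

\begin{proof}
By symmetry take $I=\{1,\dots,2g_1+1\}$. As $t\to\infty$, the point $(a,\alpha+t)$ tends to the point of $D_I$ with components $(a,\infty)$ and $(\alpha,\infty)$. In weight two we have $W_{g_1,g_2}\vartheta=\vartheta\otimes\vartheta$ by inspection. So $i)$ says that the restriction is $(-1)^{jg_2}\phi(a,\infty)\phi(\alpha,\infty)$, where consecutive entries are matched. The matching $(x_i,y_i)$ of $B$ is adapted to $I$ and induces this matching on $(a,\infty)$. On $(\alpha,\infty)$ it induces $\{\infty,\alpha_1\},\{\alpha_2,\alpha_3\},\dots$, which differs from the consecutive matching by a cycle of length $g_2+1$.
\end{proof}

\begin{df}
A form $F\in\BB_g^k$ is \emph{strict} if $v_I(F)\ge m_I$ for every unbalanced $I$.
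\end{df}

A form of genus one is strict exactly when it vanishes at $a_1=a_3$, since it is symmetric in these two variables.

\begin{prop}\label{compatible}
Let $g\ge2$, and let $F_1,\dots,F_{g-1}$ be strict and satisfy $i)$.
\begin{itemize}
\item[(1)] The $\Lambda_I$ glue to a section of $\OO(j\Theta)$ on $E$.
\item[(2)] If $F_g\in\BB_g^k$ satisfies $i)$, then $F_g/\vartheta^j\equiv\Lambda_I\bmod t_I^2$ whenever $\epsilon_I=0$.
\end{itemize}
\end{prop}

\begin{proof}
Statement (2) holds in genus one by the definition of $\ell$. Assume it in all genera less than $g$. For (1) we use Lemma~\ref{glue}. If two boundary divisors meet, we may write them as $D_I$ and $D_J$ with $B=I\sqcup M\sqcup J$ and $M\ne\emptyset$. Substitute $a_i=u+s\alpha_i$ for $i\in I$ and $a_l=v+t\beta_l$ for $l\in J$. Then $s$ and $t$ are equations of $D_I$ and $D_J$. If both sets are unbalanced there is nothing to check.

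Suppose that $I$ is balanced and $J$ is not. By strictness and \eqref{orders}, the factor $\phi$ of $\Lambda_I$ that contains $J$ has order at least $m_J-j\lfloor\epsilon_J^2/4\rfloor$ in $t$. The other factors are regular. So the section $\Lambda_I$ of $\OO(j\Theta)$ is regular and vanishes modulo $t^{m_J}$, as required.

Suppose now that both are balanced. Match as many points as possible inside $I$ and inside $J$, and match the rest arbitrarily. This matching is adapted to both sets, so no signs occur below. Up to exchanging $I$ and $J$ there are three cases.

\emph{Both odd.} By $i)$ in lower genus, $\Lambda_I$ and $\Lambda_J$ both restrict to
$$\phi(B/I')\,\phi(\{u\}\cup M\cup\{v\})\,\phi(B/J').$$

\emph{$I$ even and $J$ odd.} At $t=0$ we have $\phi(M\cup J)=\phi(M\cup\{v\})\phi(B/J')$. This follows from $i)$ if $|M|\ge3$ and from M\"obius invariance if $|M|=1$. Hence
$$\Lambda_I|_{t=0}=\phi(I)\,\phi(M\cup\{v\})\,\ell(\chi(I,M\cup\{v\}))\,\phi(B/J').$$
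By (2) for $B/J$, this is congruent to $\Lambda_J$ modulo $s^2$.

\emph{Both even.} Write $\chi(I,M)=1+P$, $\chi(J,M)=1+Q$ and $\chi(I,J)=1+R$. Since $\epsilon_I=\epsilon_J=0$, we have $P\in(s)$, $Q\in(t)$ and $R\in(st)$. By (2) for $M\cup J$ we get, modulo $(s^2,t^2)$,
\begin{align*}
\Lambda_I&\equiv\phi(I)\phi(M)\phi(J)\,(c_0+c_1Q)(c_0+c_1P+c_1R)\\
&\equiv\phi(I)\phi(M)\phi(J)\,\bigl((c_0+c_1P)(c_0+c_1Q)+c_0c_1R\bigr).
\end{align*}
This is symmetric in $I$ and $J$, and (1) follows.

For (2) we may assume $|I'|\ge4$. By Corollary~\ref{even}, Lemma~\ref{translate} and the second case above with $|M|=1$, the function $\xi=F_g/\vartheta^j-\Lambda_I$ lies in $(t_I^2,t_{I\cup\{l\}})$ for every $l\in I'$. Now apply Lemma~\ref{node}.
\end{proof}

\begin{lm}\label{trace}
If $F_g$ is strict and satisfies $i)$, then
$$W_{g_1,g_2}\tr F_g=(-1)^{jg_2}\tr F_{g_1}\otimes\tr F_{g_2}.$$
\end{lm}

\begin{proof}
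The terms of $\tr F_g$ are indexed by the partitions $\{T,T'\}$ of $B$ into halves. Let $I=\{1,\dots,2g_1+1\}$. By strictness, $W_{g_1,g_2}$ kills a term unless the partition cuts $I$ into sets of sizes $g_1$ and $g_1+1$. The remaining partitions form one orbit of $S_{2g_1+1}\times S_{2g_2+1}$, and they correspond bijectively to pairs of partitions in genera $g_1$ and $g_2$. The Witt map commutes with this group.
\end{proof}

\begin{prop}\label{extend}
Let $k\ge8$ and $g\ge2$. If $F_1,\dots,F_{g-1}$ are strict and satisfy $i)$, then some strict $F_g\in\BB_g^k$ satisfies $i)$. If the given forms have trace zero, then $F_g$ can be chosen with trace zero.
\end{prop}

\begin{proof}
Extend the section of Proposition~\ref{compatible} to $X$ by Lemma~\ref{vanishing}, multiply by $\vartheta^j$ and average over $\SU$. The result $F_g$ is strict, and it satisfies $i)$ by Lemma~\ref{translate}. If the lower traces vanish, Lemma~\ref{trace} gives $v_I(\tr F_g)\ge1$ for all odd $I$. By Corollary~\ref{even}, $\tr F_g$ vanishes on $E$. We may therefore replace $F_g$ by $F_g-\binom{2g+1}{g}^{-1}\tr F_g$.
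\end{proof}

For $f\in\BB_1^k$, M\"obius invariance gives
\begin{align*}
f(u,u,a_3,a_4)&=c_0\,(u-a_3)^j(u-a_4)^j,\\
f(u,a_2,u,a_4)&=c'\,(u-a_2)^j(u-a_4)^j
\end{align*}
with constants $c_0$ and $c'$. For $\tr f$ both constants equal $2c_0+c'$.

\begin{lm}\label{genustwo}
Suppose that $F_2\in\BB_2^k$ and $W_{1,1}F_2=(-1)^jf\otimes f$. Then $c'=0$ or $f$ is symmetric. If also $\tr f=0$, then $f$ is a cusp form.
\end{lm}

\begin{proof}
The polynomial $F_2(u,a_2,u,a_4,a_5,a_6)$ has degree at most $4j$ in $u$. By the valuation condition it is divisible by $(u-a_l)^j$ for $l=2,4,5,6$. So it equals $h\prod_l(u-a_l)^j$ with $h=h(a_2,a_4,a_5,a_6)\in S_j(4)$. The form $h$ is symmetric in $a_2,a_4,a_6$. The Klein four group acts trivially on $S_j(4)$, so $h$ is symmetric. Setting $a_1=a_3=u$ in the Witt map gives $h^*=c'f^*$, that is, $h=c'f$. This proves the first claim. A symmetric form of trace zero is zero. So $\tr f=0$ forces $c'=0$, and then $c_0=0$.
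\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, parts {\rm(a)} and {\rm(b)}]
Necessity in both parts is Lemma~\ref{genustwo}. The cusp forms in $S_j(4)$ make up $\Delta_BS_{j-3}(4)$, and $S_m(4)$ is the $m$th symmetric power of the two dimensional representation of the symmetric group on three letters. The $\SU$-invariants of trace zero count the multiplicity of that representation, which is $\lfloor(m+2)/3\rfloor$. This gives the dimension in (a). A nonzero cusp form of trace zero therefore has $k\ge8$ and is strict, and Proposition~\ref{extend} proves (a).

For (b), suppose first that $f$ is strict, so that $\vartheta^2$ divides $f$. We claim that $f$ begins a strict solution of $i)$. For $k\ge8$ this is Proposition~\ref{extend}. For $k=4$ and $k=6$ the form $f$ is unique up to a scalar, so it is enough to give one nonzero family. For $k=4$ take $F_g=\vartheta^2$. For $k=6$ take
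$$F_g=\vartheta^3\per C/\det C,\qquad C=\bigl(1/(x_i-y_l)\bigr).$$
Cauchy's determinant formula gives $o_I(\det C)=(\epsilon_I^2-|I|)/2$, and each term of the permanent has order at least $(|\epsilon_I|-|I|)/2$. Hence
$$v_I(F_g)\ge3\lfloor\epsilon_I^2/4\rfloor+(|\epsilon_I|-\epsilon_I^2)/2,$$
so $F_g$ lies in $\BB_g^6$ and is strict. For $\epsilon_I=1$, expand along the columns belonging to $I$. The leading terms of $\det C$ and $\per C$ split into the corresponding expressions for $B/I$ and $B/I'$, with a column of ones for the point at infinity. So $i)$ holds by Lemma~\ref{translate}.

Finally let $f$ be symmetric, so that $j\ge2$. The strict form
$$f_0=\vartheta^2\bigl((x_1-y_1)(x_2-y_2)+(x_1-y_2)(x_2-y_1)\bigr)^{j-2}$$
has $c_0\ne0$. Hence $f-b\tr f_0$ is a cusp form for some constant $b$, and $f$ is the trace of the strict form $bf_0+\frac13(f-b\tr f_0)$. That form begins a strict solution of $i)$, whose traces solve $i)$ by Lemma~\ref{trace}.
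\end{proof}

Part (a) remains true if the valuation condition is imposed only on initial segments. In genus two the only missing condition is $v_U(F_2)\ge0$. The other nine terms of $\tr F_2$ satisfy it, so it follows from $ii)$. The injectivity of the Witt map in weight eight does need the full condition: in genus two, $\prod_{i,l}(x_i-y_l)^3\cdot\per C$ satisfies the weaker one and is killed by $W_{1,1}$.

\section{Uniqueness}

We first recover the uniqueness theorem of \cite{PY} from Lemma~\ref{node}.

\begin{prop}\label{eight}
In weight eight, a solution of $i)$ is determined by its first term.
\end{prop}

\begin{proof}
Let $F$ be the difference of two solutions in the first genus $g\ge2$ where they differ. Then $v_J(F)\ge1$ for all odd balanced $J$. Let $I=\{i,l\}$, choose $T$ containing $i$ and not $l$, and apply Lemma~\ref{node} to $F/\vartheta_T^4$. If $\epsilon_I=0$ we get $v_I(F)\ge2$. Otherwise we get $v_I(F)\ge1$, and symmetry in $a_i,a_l$ gives $v_I(F)\ge2$. So $\Delta_B^2$ divides $F$. This is impossible, because $4g+2>4g$.
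\end{proof}

For $g\ge2$ let $\KK_g^k$ be the space of $F\in\BB_g^k$ with $\tr F=0$ and $v_I(F)\ge1$ for all odd $I$. We construct elements of $\KK_g^k$ from graphs. For a $w$-regular graph $\Gamma$ on $B$, let $F_\Gamma$ be $\Delta_B^w$ divided by the product of the $a_i-a_l$ over the edges. It has weight $k=4w$. If $I$ is odd and $\partial I$ edges join $I$ to $I'$, then counting factors gives
\begin{equation}\label{graph}
v_I(F_\Gamma)=(\partial I-w)/2 .
\end{equation}
The form $H_g$ of \cite{PY} is a linear combination of the $F_\Gamma$ for cycles $\Gamma$ through all of $B$, so it lies in our space $\BB_g^8$. As in \cite{PY}, write $\psi(b_1,\dots,b_m)=(b_1-b_2)\cdots(b_{m-1}-b_m)(b_m-b_1)$.

\begin{lm}\label{triple}
Let $Q\in S_w(m)$ be symmetric, with $w<m-2$. If $Q$ vanishes whenever three variables agree, then $Q=0$.
\end{lm}

\begin{proof}
Where $a_1=a_2=a_3$, the first three partial derivatives of $Q$ are equal and have sum zero, so they vanish. Hence $Q(u,u,a_3,\dots,a_m)$ is divisible by $\prod_{i\ge3}(u-a_i)^2$. Its degree in $u$ is at most $2w$, so it is zero. Then every $a_i-a_l$ divides $Q$, and $Q=0$ because $w<m-1$.
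\end{proof}

\begin{prop}\label{kernel}
If $k\ge10$ and $g\equiv3\bmod4$, then $\KK_g^k\ne0$. If $k\ge12$ and $4\mid k$, then $\KK_g^k\ne0$ for every $g\ge3$.
\end{prop}

\begin{proof}
Multiplication by the nonzero symmetric form $\sum_T\vartheta_T^2$ embeds $\KK_g^k$ in $\KK_g^{k+4}$. So we need only treat $k=12$ and $k=10$. Put $n=g+1\ge4$.

For $k=12$ let $\Gamma$ be the prism, so that
$$F_\Gamma=\frac{\Delta_B^3}{\psi(x_1,\dots,x_n)\,\psi(y_1,\dots,y_n)\prod_i(x_i-y_i)} .$$
Let $I$ be odd. If $I$ cuts both cycles, then $\partial I\ge4$. Otherwise $I$ or $I'$ lies within one cycle, and counting the edges $x_iy_i$ as well gives $\partial I\ge4$ again. So $v_I(F_\Gamma)\ge1$ by \eqref{graph}.

Let $P$ be the sum of the images of $F_\Gamma$ under all permutations of the $x_i$ and of the $y_i$. Since $F_\Gamma$ is fixed by exchanging every $x_i$ with $y_i$, the form $P$ is $\SU$-invariant. The iterated residue of $P/\Delta_B^3$ at $y_1=x_1,\dots,y_n=x_n$ is $\pm\sum_\sigma\psi(x_{\sigma(1)},\dots,x_{\sigma(n)})^{-2}$. This is nonzero for real $x_i$, so $P\ne0$. The prism has no triangles, so Lemma~\ref{triple} applies to $\tr P/\Delta_B^2\in S_{2n-4}(2n)$ and gives $\tr P=0$.

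For $k=10$ let $4\mid n$. Put $b=(y_1,x_1,\dots,x_{n-2},y_2)$ and let $\Delta(b)$ be its difference product. Let $p(x_1,\dots,x_{n-2};y_1,y_2)\in S_{n-3}(n)$ be the sum of the images of $\Delta(b)/\psi(b)$ under the permutations of the $x_i$. Reversing $b$ fixes $\Delta(b)/\psi(b)$, so $p$ is also symmetric in $y_1,y_2$. Only one term of $p/\Delta(b)$ survives the successive residues at $x_1=y_1$, $x_2=y_1,\dots$, so $p\ne0$. The full symmetrization of $p$ is zero by Lemma~\ref{triple}.

Let $Q$ be the sum of the images of
$$p(x_1,\dots,x_{n-2};y_{n-1},y_n)\;p(y_1,\dots,y_{n-2};x_{n-1},x_n)$$
under all permutations of the $x_i$ and of the $y_i$. It is $\SU$-invariant and has trace zero. To see that $Q\ne0$, apply the linear map to $\C[X_0,X_1,\dots,Y_0,Y_1,\dots]$ that replaces each $x_i^m$ in a monomial by $X_m$ and each $y_i^m$ by $Y_m$. This map is unchanged by these permutations, is injective on their invariants, and is multiplicative on disjoint sets of variables. So the image of $Q$ is a product of nonzero polynomials.

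Finally, $\Delta_B^2Q$ is a sum of terms $\pm\vartheta_TF_\Gamma$, where $\Gamma$ consists of a cycle through $T$ and a cycle through $T'$. Let $I$ be odd. If $v_I(\vartheta_T)=0$, then $I$ cuts both cycles and $v_I(F_\Gamma)\ge1$. Otherwise $v_I(\vartheta_T)\ge2$ and $v_I(F_\Gamma)\ge-1$. Hence $\Delta_B^2Q\in\KK_g^{10}$.
\end{proof}

The next theorem makes part (c) of Theorem~\ref{main} precise.

\begin{thm}
Let $f\in\BB_1^k$ be a nonzero cusp form of trace zero. Every strict solution of $i)$ and $ii)$ in genera less than $g$ extends to all genera, and its possible strict terms $F_g$ form an affine space over $\KK_g^k$. If $k\ge10$, this space has positive dimension for infinitely many $g$. If $k=8$, then $f=cH_1$ and the only solution, strict or not, is $F_g=c^gH_g$.
\end{thm}

\begin{proof}
Extensions exist by Proposition~\ref{extend}. Two strict choices of $F_g$ differ by an element of $\KK_g^k$. Adding such an element preserves $i)$, $ii)$ and, by Corollary~\ref{even}, strictness. The rest is Propositions \ref{kernel} and~\ref{eight}.
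\end{proof}

\section{The Ansatz on the Moduli Space of Curves}

We now prove Theorem~\ref{allcurves}. We trivialize $\lambda$ by the wedge product of the normalized differentials, and we put $q=e^{2\pi i\tau}$. Nonzero forms of trace zero for $\Gamma_1(1,2)$ exist in exactly the positive even weights, by the multiplicity count in Section~2. So the last sentence of the theorem follows from the criterion.

\begin{prop}
The conditions of Theorem~\ref{allcurves} are necessary.
\end{prop}

\begin{proof}
In genera one and two, Igusa's $\rho$-map \cite{Ig} sends Teichm\"uller forms into $\BB_g^k$. It turns restriction to reducible curves into $W_{1,1}$, up to a nonzero constant \cite{Ts}. By Lemma~\ref{genustwo}, $f$ is a cusp form. Write $f=cq^{1/2}+\cdots$. The other cusp has width one, so we need only show that $c=0$.

Let $C$ have genus $g\ge3$ and an even theta characteristic $L$, with theta function $\theta$. Near the curve obtained by identifying $x,y\in C$, let $\tau$ be the new diagonal period, and give the new handle the characteristic zero. Then $e^{\pi i\tau}$ is an equation of the boundary. This remains true for $x=y$, where the curve is $C$ with a nodal elliptic tail. The restriction of $\Xi_{g+1}$ to $C\times C$ is a holomorphic function. It is constant, and $i)$ shows that it is zero on the diagonal.

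So $\Xi_{g+1}=A(x,y)e^{\pi i\tau}+\cdots$. The corresponding coefficient of the theta constant is $2\theta(x-y)$, so $A(x,y)$ and $\theta(x-y)$ are sections of the same line bundle. For fixed $y$ this bundle is $L(y)$. If $\theta(0)\ne0$, then $h^0(L(y))=1$, and evaluation at $x=y$ gives
$$A(x,y)=c\,\Xi_g\,\theta(x-y)/\theta(0).$$
Apply this $n$ times, starting from genus three. The coefficient of $e^{\pi i(\tau_1+\dots+\tau_n)}$ in $\Xi_{3+n}$ is then
$$c^n\,\Xi_3\prod_{i=1}^n\theta(x_i-y_i)/\theta(0),$$
and it is holomorphic for every $n$.

The quotient $\theta(x-y)/\theta(0)$ has a pole along the divisor $h^0(L)>0$. Otherwise its limit would be a section of $L(y)$ not vanishing at $y$, whereas $h^0(L(y))=h^0(L)$ there for general $y$. Since $\Xi_3\ne0$ by $i)$, and the moduli space is irreducible, taking $n$ large gives $c=0$.
\end{proof}

From now on $f$ satisfies the conditions of the theorem, so $k\ge14$. We construct the $\Xi_g$ together with their leading coefficients at irreducible nodal curves.

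A \emph{paired curve} of type $(h,n)$ is a curve $C$ of genus $h$ with $2n$ distinct points grouped in $n$ pairs. Identifying the points of each pair and smoothing gives a surface $\hat C$ of genus $h+n$. A \emph{characteristic} is a quadratic refinement $e$ of the intersection form on $H_1(\hat C,\FF_2)$, and its parity is its Arf invariant. The orbits of characteristics under the Dehn twists about the $n$ vanishing cycles form a finite \'etale cover of $\mathcal M_{h,2n}$.

Let $\mathcal F$ be the tensor product of $\lambda^k$ and the cotangent lines at the $2n$ points. A \emph{form of type $(h,n)$} is a section $G[e]$ of $\mathcal F$ on the normalization of $\Mbar_{h,2n}$ in this cover, which is zero for odd $e$ and independent of the numbering of the pairs and of the two points in a pair. Its trace is $\sum_eG[e]$, summed over all characteristics. For the two unstable types we put
$$G_{1,0}=f,\qquad G_{0,1}[e]=-b_e\frac{dx\,dy}{(x-y)^2},\qquad\text{where } f[e]=b_eq+o(q).$$
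Let $\kappa_i$ be the sum of the $b_e$ for which $e$ has the value $i\in\FF_2$ on the vanishing cycle. Then $\kappa_0+\kappa_1=0$.

Suppose that a node separates $C$ into $C'$ and $C''$ and splits exactly one pair. Each side becomes a paired curve when its lone point is paired with the node. The vanishing cycle $\gamma$ of the node and that of the pair cut $\hat C$ into two pieces. Gluing together the two boundary circles of each piece gives $\hat C'$ and $\hat C''$. A loop $\beta$ crossing each of the two cycles once closes up to loops $\beta'$ and $\beta''$. Define
$$(G'\star G'')[e]=\kappa_{e(\gamma)}^{-1}\sum G'[e']\,G''[e''],$$
where the sum is over the two pairs $(e',e'')$ that agree with $e$ on the pieces and satisfy $e'(\beta')+e''(\beta'')=e(\beta)$. This is independent of $\beta$, and the parities of $e'$ and $e''$ add up to that of $e$. If $\kappa_0=0$, then all $b_e$ vanish. In that case we take $\star=0$ and $G_{h,n}=0$ for $n>0$, and only the types $(h,0)$ need to be constructed.

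Describe a node by plumbing, $zw=t$, and trivialize its cotangent lines by $dz$ and $dw$. We seek forms $G=G_{h,n}$ that obey the following rules. Here $G'$ and $G''$ denote the forms of the types of the two sides.
\begin{itemize}
\item[(R1)] At a nonseparating node, $G=t\,G_{h-1,n+1}+o(t)$.
\item[(R2)] At a separating node that splits no pair, $G[e'\oplus e'']=G'[e']G''[e'']+o(t)$. The node is forgotten on both sides.
\item[(R3)] At a separating node that splits one pair, $G=t\,G'\star G''+o(t)$.
\item[(R4)] At a separating node that splits two or more pairs, $G=o(t)$.
\end{itemize}
Order the types by $h+n$, and then by $h$. The right sides involve only earlier types.

The rules do not depend on the plumbing coordinates. This needs proof only for (R2). Another node coordinate has the form $zu(z,w)$ with $u$ a unit. With $w=t/z$ it equals $zu(z,0)+tu_w(z,0)$ modulo $t^2$, which is holomorphic on the whole disc. So the pointed curves $C'$ and $C''$ are well defined modulo $t^2$. By \cite{Ya}, the diagonal blocks of the period matrix are the period matrices of $C'$ and $C''$ modulo $t^2$, and the other blocks are $O(t)$. So the identification $\lambda=\lambda'\otimes\lambda''$ is also independent of the homology bases modulo $t^2$.

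\begin{lm}\label{local}
Suppose that forms obeying the rules are given for all types before the stable type $(h,n)$. Then the rules for $G_{h,n}$ have a holomorphic solution near each boundary point.
\end{lm}

\begin{proof}
Work on the smooth chart with coordinates $t_i^{1/2}$, where the rules prescribe $G$ modulo each $t_i^{3/2}$. A solution there descends by averaging. By Lemma~\ref{glue} we need only consider a curve with two nodes. We apply the rule for one node, expand the result by the rule for the other, and check that the order does not matter.

If the curve is irreducible, both orders give $t_1t_2G_{h-2,n+2}$.

Suppose that both nodes join two components. If a pair is split, both orders give zero by (R1) and (R4). If not, both give $t_1t_2\,G'\star G''$, where the two nodes form a pair on each component.

Suppose that the first node separates and the second does not. Both orders give $t_2$ times the right side of the rule for the first node, with the second node regarded as a pair.

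Suppose finally that the curve is a chain of three components. Applying (R2) or (R3) at one node does not change the number of pairs split by the other. So both orders give zero if either node splits two or more pairs. Otherwise both give the product of the forms of the three components, with a factor $t_i/\kappa_{e(\gamma_i)}$ for each node that splits a pair. In both orders this product is summed over the same triples of characteristics: those that agree with $e$ on the three pieces and whose values on the closed up arcs of each loop $\beta$ add up to $e(\beta)$.

In the last two cases, forgetting a node in (R2) may leave an unstable curve. It is either a nodal cubic, or it has a rational component carrying one marked point and one node. For the cubic, (R1) holds for $G_{1,0}$ because $q=-t/(x-y)^2+O(t^2)$. In the other case, a marked point with coordinate $w$ on the rational component lies at $z=t/w$, and $dz=-t\,dw/w^2$. Together with the definition of $\kappa_i$, this gives $G=t\,G_{0,1}\star G+O(t^2)$, which is (R3). So the computation applies in these cases too.
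\end{proof}

Let $N$ be a smooth quasiprojective variety of dimension $d$. A holomorphic $d$-form on a normal crossing compactification restricts to zero on the boundary, so it has a class in $H^d_c(N)$. Call a class in $H^d(N)$ \emph{null} if it pairs to zero with the conjugates of all these classes. Every class becomes null after subtracting a unique holomorphic form, because the Hermitian pairing of such forms is definite. Null classes pull back to null classes on finite \'etale covers, because the trace of a holomorphic form is holomorphic.

\begin{lm}\label{residue}
Let $V$ be smooth and projective of dimension $d\ge1$. Let $D=\bigcup D_i$ be a simple normal crossing divisor, and let $D_i^\circ$ be the part of $D_i$ off the other components. Suppose given local meromorphic $d$-forms with poles on $D$, whose differences are holomorphic. If the residue class in each $H^{d-1}(D_i^\circ)$ is null, then some global meromorphic form has these principal parts.
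\end{lm}

\begin{proof}
Forms of top degree are closed, so the principal parts define a class $\rho$ in $\mathbb H^d(\Omega^\bullet(*D)/\Omega^\bullet)=H^{d+1}_D(V)$. Its restrictions to the $D_i^\circ$ are the residue classes. The obstruction lies in $H^1(V,\omega_V)=H^{d,1}\subset H^{d+1}(V)$, and it is the image of $\rho$. So it suffices to show that $\rho$ pairs to zero with $\bar\alpha|_D\in H^{d-1}(D)$ for every holomorphic $(d-1)$-form $\alpha$ on $V$. The form $\alpha$ restricts to zero on the intersections of components. Hence $\bar\alpha|_D$ is the image of $\sum_i\bar\alpha|_{D_i}\in\bigoplus_iH_c^{d-1}(D_i^\circ)$. The pairing is therefore the sum of the pairings with the residue classes, which vanish.
\end{proof}

In genus zero, $\mathcal F$ is the canonical bundle on the interior of the moduli space, so $G_{0,n}$ has a cohomology class on the cover of $M_{0,2n}$.

\begin{thm}
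There are forms $G_{h,n}$ of trace zero, for all stable types, that obey {\rm(R1)--(R4)} and such that the class of $G_{0,n}$ is null for all $n\ge2$. The forms $\Xi_g=G_{g,0}$ satisfy the Ansatz, and this completes the proof of Theorem~\ref{allcurves}.
\end{thm}

\begin{proof}
We use induction on the type. Add a level three structure on $C$ to the cover of even characteristics, and let $Y$ be a component of the normalization of $\Mbar_{h,2n}$ in the result. This is a projective variety, toroidal and with quotient singularities \cite{De}. It maps to the Satake compactification of level three, and $\lambda$ is the pullback of an ample line bundle there \cite[V.2]{FC}. Let $Z$ be the image; for $h=0$ it is a point.

Let $\delta$ be the boundary of $\Mbar_{h,2n}$. The canonical class formula \cite[Chapter XIII]{ACG} says that $\mathcal F=\omega(2\delta)\otimes\lambda^{k-13}$. The log canonical bundle $\omega(\delta)$ pulls back to that of $Y$. Hence the sections of $\mathcal F$ that are $o(t)$ along every boundary divisor are the sections of $\omega_Y\otimes\lambda^{k-13}$. Two local solutions from Lemma~\ref{local} differ by such a section. Let $V\to Y$ be a projective toroidal resolution with simple normal crossing boundary. Quotient singularities are rational, so the obstruction to a global solution is a class
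$$\mathfrak o\in H^1(V,\omega_V\otimes\lambda^{k-13}).$$

We use Koll\'ar's theorem \cite[Theorem 2.1]{Ko}. For a surjection $\pi\colon V\to Z$ of projective varieties with $V$ smooth, the sheaves $R^i\pi_*\omega_V$ are torsion free, and their twists by an ample line bundle have no higher cohomology. Since $k\ge14$, the class $\mathfrak o$ is thus a section of the torsion free sheaf $R^1\pi_*\omega_V\otimes\lambda^{k-13}$. It is enough to show that it vanishes on a general fiber. For $n=0$ that fiber is finite, and we are done.

For $n>0$ the general fiber compactifies a cover of the space of $2n$ points on a fixed smooth curve $C$, taken modulo automorphisms. On it the local solutions become meromorphic forms of top degree, by sending $\bigotimes dx_i$ to $\bigwedge dx_i$. For $h\le1$ we also divide by an invariant volume form of the automorphism group. We check the hypothesis of Lemma~\ref{residue}. Exceptional divisors of the resolution are ruled, so they carry no holomorphic top forms and every class on them is null. Each other boundary divisor corresponds to a separating node with a rational side.

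Along a divisor of kind (R4) there is no pole.

Along a divisor of kind (R3) the pole is simple. After passing to a product of finite covers, its residue is a linear combination of exterior products of forms $G_{0,n'}[e']$, with $n'\ge2$, and forms on the second factor. The classes of the first factors are null by induction. Holomorphic top forms on a product are sums of products, so the residue is null.

Consider a divisor of kind (R2) whose rational side carries at least four marked points. Moving the node along that side changes neither the characteristic nor the level structure. So the divisor is covered by rational curves, and every class on it is null.

There remains a divisor of kind (R2) whose rational side carries a single pair. The vanishing cycle separates $\hat C$, so the cover is unramified there. Exchanging the two points of the pair therefore lifts to an involution of a neighborhood of the open divisor, fixing that divisor pointwise. By (R2) it preserves the prescribed section of $\mathcal F$, and so it changes the sign of the principal part of the top form. It acts trivially on the residue class, which is therefore zero.

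Thus $\mathfrak o=0$ on every component. Average a global solution over the level three structures and the numberings of the points. This gives a form $G_{h,n}$ obeying the rules. If $h=0$, subtract the holomorphic top form that makes its class null. This preserves the rules and, by uniqueness, the symmetry.

It remains to adjust the trace. The right sides of (R1), (R2) and (R4) have trace zero by induction. For (R3), let $T_i'$ be the sum of the $G'[e']$ with $e'(\gamma)=i$, and define $T_i''$ likewise. Then $T_1'=-T_0'$ and $T_1''=-T_0''$, so
$$\sum_e(G'\star G'')[e]=\frac{T_0'T_0''}{\kappa_0}+\frac{T_1'T_1''}{\kappa_1}=0 .$$
Hence the trace of $G_{h,n}$ is $o(t)$ along the whole boundary. If $h=0$, it is a holomorphic top form on $\overline M_{0,2n}$, so it is zero. If $h>0$, subtract from each even $G_{h,n}[e]$ the trace divided by the number of even characteristics. This preserves the rules and completes the induction. For $n=0$, rule (R2) gives condition $i)$.
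\end{proof}

\begin{thebibliography}{99}
\bibitem{ACG} E. Arbarello, M. Cornalba and P. Griffiths, \emph{Geometry of Algebraic Curves II}, Springer, 2011.
\bibitem{CDvG} S. Cacciatori, F. Dalla Piazza and B. van Geemen, \emph{Modular forms and three loop superstring amplitudes}, Nuclear Phys. B 800 (2008).
\bibitem{CC} S. Carpi and G. Codogni, \emph{Vertex operator algebras, partition functions and Teichm\"uller modular forms}, arXiv:2605.26972.
\bibitem{De} P. Deligne, \emph{Le lemme de Gabber}, Ast\'erisque 127 (1985).
\bibitem{DHP} E. D'Hoker and D. H. Phong, \emph{Asyzygies, modular forms, and the superstring measure II}, arXiv:hep-th/0411182.
\bibitem{DSS} P. Dunin-Barkowski, A. Sleptsov and A. Stern, \emph{NSR superstring measures in genus 5}, arXiv:1208.2324.
\bibitem{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of Abelian Varieties}, Springer, 1990.
\bibitem{FS} D. Friedan and S. Shenker, \emph{The analytic geometry of two-dimensional conformal field theory}, Nuclear Phys. B 281 (1987).
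\bibitem{GY} D. Gaiotto and X. Yin, \emph{Genus two partition functions of extremal conformal field theories}, JHEP 08 (2007), 029.
\bibitem{Gr} S. Grushevsky, \emph{Superstring scattering amplitudes in higher genus}, arXiv:0803.3469.
\bibitem{GSM} S. Grushevsky and R. Salvati Manni, \emph{The superstring cosmological constant and the Schottky form in genus 5}, arXiv:0809.1391.
\bibitem{Ig} J. Igusa, \emph{Modular forms and projective invariants}, Amer. J. Math. 89 (1967), 817--855.
\bibitem{Ko} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. 123 (1986), 11--42.
\bibitem{La} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.
\bibitem{MV} M. Matone and R. Volpato, \emph{Getting superstring amplitudes by degenerating Riemann surfaces}, arXiv:1003.3452.
\bibitem{OPSY} M. Oura, C. Poor, R. Salvati Manni and D. Yuen, \emph{Modular forms of weight 8 for $\Gamma_g(1,2)$}, arXiv:0811.2259.
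\bibitem{PY} C. Poor and D. Yuen, \emph{Binary forms and the hyperelliptic superstring Ansatz}, arXiv:0911.4545.
\bibitem{Ro} M. Roitman, \emph{On Griess algebras}, SIGMA 4 (2008), 057.
\bibitem{Ts} S. Tsuyumine, \emph{On Siegel modular forms of degree three}, Amer. J. Math. 108 (1986), 755--862.
\bibitem{Ya} A. Yamada, \emph{Precise variational formulas for abelian differentials}, Kodai Math. J. 3 (1980), 114--143.
\end{thebibliography}

\end{document}
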